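\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\FF{\mathbf{F}}
\def\CC{\mathbf{C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[Dimension zero divisors: exact range and density]
{On the exact range of existence and the density of dimension zero divisors over $\F_q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\FF/\F_q$ be a function field of genus $g$ and class number $h$, and let $1\le k\le g$. We prove that if $q\ge3$ or $k\ge3$, then $\FF$ has a dimension zero divisor of degree $g-k$, unless $k=g$ and $h=1$. In particular, every function field of genus $g\ge2$ over $\F_3$ has a non-special divisor of degree $g-1$. The statement is false for the two remaining pairs $(q,k)=(2,1)$ and $(2,2)$. We also show that the largest possible proportion of effective classes in degree $g-k$ is $q^{-k}(1+\log_qk)$, up to absolute constant factors.
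\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\FF/\F_q$ is a function field of one variable with full constant field $\F_q$, genus $g\ge1$ and class number $h$. A divisor has \emph{dimension zero} when it is not equivalent to an effective divisor. Its degree is then $g-k$ for some $k\ge1$, and for $k=1$ these are the non-special divisors of degree $g-1$. Over a small field, all the $h$ classes of a given degree $g-k$ may be effective. One therefore asks for which $q$ and $k$ this cannot happen, and how large the number $h_{g-k,0}$ of classes of dimension zero must be.

Ballet, Ritzenthaler and Rolland \cite[Th.~3.3 and Cor.~3.4]{brr} proved, for $g>2$, that $h_{g-k,0}>0$ when
$$q\ge4,\qquad\text{or}\quad q=3 \text{ and } k\ge2,\qquad\text{or}\quad q=2\text{ and }k\ge5.$$
In this range they obtained $h_{g-k,0}>h(1-1/l_q(k))$, with $l_q(k)$ of order $q^{(k+1)/2}$. Five pairs $(q,k)$ are left out. For these, existence is known under further hypotheses. For instance, when $k=1$ and $g\ge3$, it suffices that $\FF$ have at least $q+1$ rational places (Ballet and Le Brigand \cite[Th.~11]{balb}), or that it be ordinary \cite[Sec.~4]{brr}. The survey \cite{bako} collects these criteria and adds others in terms of the defect.

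Here we find the exact range of pairs $(q,k)$ for which existence holds in every positive degree. Theorem \ref{main} says that for $q\ge3$ or $k\ge3$ the only obstruction is the trivial one, $k=g$ and $h=1$. Nothing is assumed on the genus, the places or the $p$-rank, so the problem is completely solved over $\F_3$. The range cannot be enlarged: counterexamples for $(q,k)=(2,1)$ are in \cite{balb}, and Example \ref{ex} gives one for $(2,2)$. We do not classify the exceptional fields for these two pairs, although Corollary \ref{k2} bounds their genus for $(2,2)$. We also find the optimal order of magnitude in the counting result: $l_q(k)$ can be replaced by a constant multiple of $q^k/(1+\log_qk)$, and by nothing of larger order (Theorem \ref{dens}).

As in \cite{balb,brr}, we start from an identity of Lachaud and Martin-Deschamps \cite{lamd} and Niederreiter and Xing \cite{nixi}. The existence theorems of \cite{balb,brr} use its value at one end of the Weil interval. We also use its derivative there, its value at the other end, and its values at the roots of the real Weil polynomial. The absence of dimension zero divisors then forces large gaps between these roots, and we exclude such gaps by test polynomials, in the manner of Serre's explicit formulae. A few Weil polynomials of genus $3$ and $4$ over $\F_3$ survive and require geometry. No computer search is involved.

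The paper is organized as follows. Section \ref{prelim} fixes the notation. Section \ref{exist} contains the key lemma and the existence theorem, whose critical cases over $\F_3$ and $\F_2$ are proved in Section \ref{cases}. Section \ref{density} deals with density and compares our bounds with earlier ones.

\section{Preliminaries}\label{prelim}

\subsection{Notation}
Let $\CC$ be the curve attached to $\FF$, and $K$ a canonical divisor. Over a finite field, every Galois invariant divisor class contains a rational divisor. We write $A_n$ for the number of effective divisors of degree $n$, $B_d$ for the number of places of degree $d$, and $N_j=\sum_{d\mid j}dB_d$. The Zeta function is
\begin{equation}\label{zeta}
Z(t)=\sum_{n\ge0}A_nt^n=\exp\sum_{j\ge1}\frac{N_j}{j}t^j=\frac{L(t)}{(1-t)(1-qt)},
\end{equation}
where $L(t)=\prod_{i=1}^g(1-x_it+qt^2)$ and $x_i\in[-2\sqrt q,2\sqrt q]$. Thus $|N_j-q^j-1|\le2gq^{j/2}$. The \emph{real Weil polynomial} is $P(u)=\prod_i(u-x_i)\in\Z[u]$, and $h=P(q+1)$. From \eqref{zeta} we get
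\begin{equation}\label{sums}
\begin{aligned}
\textstyle\sum_i x_i&=q+1-N_1,\\
\textstyle\sum_i (x_i^2-2q)&=q^2+1-N_2,\\
\textstyle\sum_i (x_i^3-3qx_i)&=q^3+1-N_3,\\
\textstyle\sum_i (x_i^4-4qx_i^2+2q^2)&=q^4+1-N_4.
\end{aligned}
\end{equation}
We put
$$\alpha_j=\frac{A_{g-1-j}}h\quad(j\in\Z),\qquad w_0=\alpha_0,\qquad w_j=2q^{j/2}\alpha_j\quad(j\ge1),$$
$$W(u)=\frac1{q+1-u},\qquad S=\sum_{i=1}^gW(x_i).$$
The $w_j$ are non-negative, $w_{g-1}>0$, and $w_j=0$ for $j\ge g$. For $q=2$ we have $W(x_i)\le3+x_i$, since $9-x_i^2\ge1$. Hence
\begin{equation}\label{S2}
S\le3g+3\qquad(q=2).
\end{equation}

\subsection{Elementary results on effective divisors}
We call a degree $n$ \emph{full} if every class of degree $n$ contains an effective divisor, that is, if $h_{n,0}=0$. Since $h_{n,0}\ge h-A_n$, we have $\alpha_{k-1}\ge1$ whenever $g-k$ is full.

A class of dimension $r$ contains $(q^r-1)/(q-1)$ effective divisors. So the Riemann--Roch theorem gives
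\begin{equation}\label{dual}
\alpha_{-j}=q^j\alpha_j+\frac{q^j-1}{q-1}\qquad(j\ge0).
\end{equation}
Inserting this in \eqref{zeta} yields the identity of \cite{lamd} and \cite[Lemma~3]{nixi}, which we write as
\begin{equation}\label{id}
\alpha_0+\sum_{j\ge1}\alpha_j\bigl(t^{-j}+(qt)^j\bigr)=W(u)\Bigl(1-\frac{P(u)}h\Bigr),\qquad u=qt+\frac1t .
\end{equation}
For $d=1$ the next lemma is \cite[Lemma~4]{nixi}.

\begin{lemma}\label{bonf}
If there are $m$ effective divisors of degree $d\ge1$ with pairwise disjoint supports, then $\alpha_{j-d}\ge m\alpha_j-\binom m2\alpha_{j+d}$ for all $j$.
\end{lemma}

\begin{proof}
Count the effective divisors of degree $g-1-j+d$ containing at least one of them, keeping the first two terms of inclusion--exclusion.
\end{proof}

\section{On the range of existence}\label{exist}

\subsection{Relation with the real Weil polynomial}

\begin{lemma}\label{key}
The numbers $w_j$ have the following properties.
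\begin{enumerate}
\item[\rm(i)] If $x=2\sqrt q\cos\theta$ is a root of $P$, then $\sum_jw_j\cos j\theta=W(x)$.
\item[\rm(ii)] $\sum_jw_j\le(\sqrt q-1)^{-2}$.
\item[\rm(iii)] $\sum_jj^2w_j\le2\sqrt q\,(\sqrt q-1)^{-4}$.
\item[\rm(iv)] If $P(-2\sqrt q)\ge0$, in particular if $g$ is even, then
$$\sum_{j\text{ even}}w_j\le\frac{q+1}{(q-1)^2},$$
and equality forces both $2\sqrt q$ and $-2\sqrt q$ to be roots of $P$. If $g$ is odd, then $\sum_{j\text{ odd}}w_j\le2\sqrt q/(q-1)^2$.
\item[\rm(v)] $\alpha_0+\sum_{j\ge1}(q^j+1)\alpha_j=S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T_j$ be the Chebyshev polynomial, $T_j(\cos\theta)=\cos j\theta$. Then \eqref{id} reads
$$\sum_jw_jT_j\Bigl(\frac u{2\sqrt q}\Bigr)=W(u)\Bigl(1-\frac{P(u)}h\Bigr),$$
which gives (i). At $u=2\sqrt q$ both $P$ and $P'$ are non-negative. This gives (ii), and shows that the derivative $W^2(1-P/h)-WP'/h$ of the right side is at most $W^2$ at this point. As $T_j'(1)=j^2$, we get (iii). For (iv), add or subtract the values at $\pm2\sqrt q$, and note that $(-1)^gP(-2\sqrt q)\ge0$. For (v), let $t\to1$ in \eqref{id}: the limit is $P'(q+1)/h=S$.
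\end{proof}

Assertion (ii) is the inequality used in \cite{balb,brr}, and (v) is the class number formula of \cite{lamd}.

\subsection{Main results}

\begin{theorem}\label{main}
Let $1\le k\le g$, and assume that $q\ge3$ or $k\ge3$. Then $\FF/\F_q$ has a dimension zero divisor of degree $g-k$, unless $k=g$ and $h=1$.
\end{theorem}

\begin{proof}
Only one class of degree $0$ is effective, so the case $k=g$ is clear. Let $k<g$ and suppose that $g-k$ is full. If $k=1$, then $w_0+w_{g-1}>1$, and Lemma \ref{key}(ii) gives $q\le3$. If $k\ge2$, it gives $2q^{(k-1)/2}(\sqrt q-1)^2\le1$, so $q=2$ and $k\le4$. This is the argument of \cite{brr}. It leaves the pairs $(3,1)$, $(2,4)$ and $(2,3)$, which are excluded by Propositions \ref{F3}, \ref{k4} and \ref{k3} below.
\end{proof}

There are exactly eight function fields with $g\ge1$ and $h=1$ \cite{mest,shsh}. Three are elliptic, one over each of $\F_2$, $\F_3$, $\F_4$. The others are defined over $\F_2$ and have genus $2,2,3,3,4$. So Theorem \ref{main} has exactly five exceptions: the elliptic fields over $\F_3$ and $\F_4$, and the three fields of genus $3$ and $4$.

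\begin{corollary}
If $q\ge3$, every function field of genus $g\ge2$ over $\F_q$ has a non-special divisor of degree $g-1$.
\end{corollary}

The hypothesis on $(q,k)$ cannot be weakened. For $(2,1)$, the field $y^2+y=x^5+x^3+1$ has $g=2$, $h=1$ and a rational place, so the degree $1$ is full \cite[Th.~11]{balb}. For $(2,2)$ we have the following example.

\begin{example}\label{ex}
Let $\mathbf E=\F_2(x,y)$ and $\FF=\mathbf E(z)$, where
$$y^2+y=x^3+x+1,\qquad z^2+z=x^3/y^2 .$$
We claim that $g=4$ and that the degree $2$ is full.

The only pole of $x^3/y^2$ in $\mathbf E$ is the place of degree $3$ where $y=0$ and $x=\tau$, with $\tau^3=\tau+1$. There $x^3/y^2=\tau^3y^{-2}+\tau^3y^{-1}+\cdots$, and replacing $z$ by $z+\tau^5/y$ leaves a simple pole. So the different has degree $6$, and $g=4$.

The field $\mathbf E$ has one place of degree $1$, two of degree $2$ and five of degree $4$. At the first, $x^3/y^2=1$, so it is inert. The place of degree $2$ with $x=0$ splits, and the one with $x=1$ is inert. With $a^4=a+1$, the places of degree $4$ are represented by the following points.
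$$\begin{array}{c|ccccc}
(x,y)&(a^5,a)&(a^3,a^6)&(a^3,a^{13})&(a^7,a^4)&(a^7,a)\\ \hline
x^3/y^2&a^{13}&a^{12}&a^{13}&a^{13}&a^4\\
\text{trace}&1&1&1&1&0
\end{array}$$
Only the last one splits. Hence $\FF$ has $B_1=0$ and $B_2=B_4=3$. So $A_2=3$ and $A_4=9$, and \eqref{dual} gives $h=A_4-2A_2=3$. By Castelnuovo's inequality, a hyperelliptic quadratic extension of an elliptic field has genus at most $3$. So the three places of degree $2$ are pairwise inequivalent, and they fill the three classes.
\end{example}

\section{The critical cases over $\F_3$ and $\F_2$}\label{cases}

\subsection{Degree $g-1$ over $\F_3$}

\begin{proposition}\label{F3}
If $q=3$ and $g\ge2$, the degree $g-1$ is not full.
\end{proposition}

The proof occupies this subsection and the next two, in which we suppose that $g-1$ is full. Put $s=\sqrt3/2$, so that $W(\pm2\sqrt3)=1\pm s$. As $w_0\ge1$, Lemma \ref{key}(ii) gives
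\begin{equation}\label{budget}
\sum_{j\ge1}w_j\le s .
\end{equation}
Let $p_j=w_j/s$ for $j\ge1$, and $p_0=1-\sum_{j\ge1}p_j\ge0$. By Lemma \ref{key}(iii),
\begin{equation}\label{mom}
\sum_jj^2p_j\le4(1+s)^2=7+4\sqrt3<14 .
\end{equation}

\begin{lemma}\label{few}
We have $B_1\le1$ and $B_2\le9$.
\end{lemma}

\begin{proof}
Let $d\in\{1,2\}$. A class $M$ of degree $g-1+d$ is special only if $K-M$ is effective. So at least $h(1-\alpha_d)$ of these classes have dimension $d$. Such a class contains one effective divisor if $d=1$, and four if $d=2$. Every place $R$ of degree $d$ occurs in one of these divisors, because the class $M-R$ is effective.

Suppose there are two rational places. Then at least $h(1-\alpha_1)$ effective divisors of degree $g$ contain both. So $\alpha_1\ge1-\alpha_1$ and $w_1\ge\sqrt3$, against \eqref{budget}.

Suppose there are ten places of degree $2$. If the four divisors of a class contain $X_1,\dots,X_4$ of them, then $\sum\binom{X_i}2\ge\sum(2X_i-3)\ge8$. Each of the $45$ pairs of places lies in exactly $h\alpha_2$ effective divisors of degree $g+1$. So $45\alpha_2\ge8(1-\alpha_2)$ and $w_2\ge48/53>s$, against \eqref{budget}.
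\end{proof}

\begin{lemma}\label{gap}
If $P$ has a root $x=2\sqrt3\,c$ with $-1<c\le0$, then $c>-2/7$, $p_2>0.36$ and $p_4<0.1$.
\end{lemma}

\begin{proof}
Write $c=\cos\theta$ with $\pi/2\le\theta<\pi$. Lemma \ref{key}(i) and $w_0\ge1$ give
$$p_0+\sum_{j\ge1}p_j(1+\cos j\theta)\le\frac{W(x)-(1-s)}s=\eta\,(1+c),\qquad\eta=\frac{4-2\sqrt3}{4-x}.$$
We have $\eta<0.134$, and $\eta<1/9$ if $c\le-2/7$. Put $e_j=(1+\cos j\theta)/(1+c)$, so that
$$e_1=1,\qquad e_2=\frac{2c^2}{1+c},\qquad e_3=(1-2c)^2\ge1,\qquad e_4=\frac{2(1-2c^2)^2}{1+c}.$$
Dividing by $1+c\le1$, we obtain
\begin{equation}\label{lp}
p_0+p_1+e_2p_2+p_3+e_4p_4\le\eta .
\end{equation}
If $c\le-1/2$, then $e_2\ge1$ and $p_0+\dots+p_3<1/9$. This gives $\sum j^2p_j>16\cdot8/9>14$, against \eqref{mom}. So $\theta<2\pi/3$. Then $\cos4\theta\ge\cos\theta$, that is, $e_4\ge1$.

Let $\sigma=p_0+p_1+p_3+p_4$. By \eqref{lp}, $\sigma+e_2p_2\le\eta$. By \eqref{mom}, $4p_2+25(1-\sigma-p_2)<14$, that is,
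$$21p_2+25\sigma>11 .$$
As $\sigma<0.134$, we get $p_2>0.36$. If $c\le-2/7$, then $e_2\ge8/35$, and
$$21p_2+25\sigma\le\frac{21\cdot35}{8}\,(e_2p_2+\sigma)<\frac{735}{72}<11,$$
which is impossible. So $c>-2/7$. Finally $e_4\ge2(41/49)^2>1.4$, and \eqref{lp} gives $p_4<0.1$.
\end{proof}

\begin{lemma}\label{small}
Either $g=3$, or $g=4$, $A_3=h$ and $P$ is one of
$$(u^2-12)(u-1)(u-3),\qquad(u^2-12)(u-2)^2 .$$
\end{lemma}

\begin{proof}
Let $g\ge5$ be odd. Since $w_0+w_{g-1}>1$, Lemma \ref{key}(iv) shows that $-2\sqrt3$ is not a root of $P$. The roots are not all positive: otherwise their product would be at least $1$ and their sum at least $g$, whereas $\sum x_i\le4$. So Lemma \ref{gap} applies to the least root. It follows that $(x_i+4\sqrt3/7)(2\sqrt3-x_i)\ge0$ for all $i$. Summing over $i$ and using \eqref{sums}, we find
$$6g+10-B_1-2B_2\le\frac{10\sqrt3}7\,(4-B_1)+\frac{24}7\,g .$$
As $40\sqrt3/7<10$, this gives $B_2>9g/7$, so $g=5$ by Lemma \ref{few}. The same lemma gives $A_2\le10$. Then $p_4/p_2=3/A_2\ge0.3$, which contradicts Lemma \ref{gap}.

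Let $g$ be even. The bound in Lemma \ref{key}(iv) is $1$, so it is attained. Hence $w_0=1$, $w_j=0$ for all even $j\ge2$, and $\pm2\sqrt3$ are roots of $P$. Being conjugate, they have the same multiplicity. If $g=2$, then $P=u^2-12$ and $N_2=-2$, which is absurd. So $g\ge4$, and $w_{g-2}=0$ gives $N_1=0$. Since $p_2=0$, Lemma \ref{gap} shows that the other roots are positive. Their sum is $4$.

If $g\ge6$, then $w_{g-4}=0$ gives $N_3=0$, so $\sum x_i^3=64$ by \eqref{sums}. But the cubes of the roots $\pm2\sqrt3$ cancel, and the others contribute at most $12\cdot4$. So $g=4$, and $P=(u^2-12)(u^2-4u+e)$ for an integer $e\le4$. Finally $N_2=2e-6\ge0$.
\end{proof}

\subsection{Genus four over $\F_3$}
Let $g=4$. As $A_3=h$ and the degree $3$ is full, every rational class of degree $3$ has dimension exactly $1$. We contradict this by finding a rational theta characteristic of even dimension.

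Let $V\simeq\F_2^8$ be the group of geometric $2$-torsion points of the Jacobian, with its Weil pairing $\langle\,,\rangle$. We use the following theorem \cite{mumf}. In odd characteristic, the map
$$\vartheta\longmapsto Q_\vartheta,\qquad Q_\vartheta(v)=\dim(\vartheta+v)+\dim(\vartheta)\bmod2,$$
is a bijection from the geometric classes with $2\vartheta=[K]$ onto the quadratic forms on $V$ with polar form $\langle\,,\rangle$, and the Arf invariant of $Q_\vartheta$ is $\dim(\vartheta)\bmod 2$. The bijection is Galois equivariant. So every such form which is invariant under the Frobenius $\varphi$ has Arf invariant $1$. Recall that a non-degenerate form has Arf invariant $0$ if and only if it vanishes on a subspace of half the dimension.

Put $\nu=\varphi-1$. Its adjoint on $V$ is $\varphi^{-1}\nu$, so $(\ker\nu^j)^\perp=\nu^jV$. An invariant form exists, as observed by Atiyah \cite{atiy}. Indeed, for any form $Q_0$, the function $Q_0\circ\varphi+Q_0$ is linear and vanishes on $\ker\nu$. So it equals $\ell\circ\nu$ for a linear form $\ell$, and $Q=Q_0+\ell$ is invariant. For $v\in\ker\nu$, the form $Q+\langle v,\cdot\rangle$ is also invariant, and its Arf invariant is $1+Q(v)$. Therefore
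\begin{equation}\label{arf}
Q\text{ has Arf invariant $1$ and vanishes on }\ker\nu .
\end{equation}

On the $2$-adic Tate module, $\varphi$ is semisimple, has characteristic polynomial $\prod_i(X^2-x_iX+3)$, and multiplies the alternating Weil pairing by $3$. We treat the two polynomials of Lemma \ref{small} in turn.

\smallskip
\emph{First polynomial.} Here $\varphi$ is killed by $(X^2-3)(X^2-X+3)(X^2-3X+3)$. So $V$ is the orthogonal sum of $V_1=\ker\nu^2$ and $V_2=\ker(\varphi^2+\varphi+1)^2$, both of dimension $4$. Since $\dim\ker\nu\ge2$, the form $Q|_{V_1}$ has Arf invariant $0$. The form $Q|_{V_2}$ has $9$ or $5$ non-trivial zeros, according as its Arf invariant is $0$ or $1$. The orbits of $\varphi$ on $V_2\setminus\{0\}$ have length $3$ or $6$, so there are $9$. Thus $Q$ has Arf invariant $0$, against \eqref{arf}.

\smallskip
\emph{Second polynomial.} Here $\varphi$ is killed by $(X^2-3)(X^2-2X+3)$, so
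$$\varphi^4v-2\varphi^3v+6\varphi v-9v=0$$
for $v$ in the Tate module. Pairing with $\varphi^2v$ gives $18\langle v,\varphi^2v\rangle=36\langle v,\varphi v\rangle$, so $\langle v,\varphi^2v\rangle$ is even. On $V$ we get
$$Q(\nu^2v)=Q(\varphi^2v+v)=\langle v,\varphi^2v\rangle=0 .$$
As $\ker\nu$ and $\nu^2V$ are orthogonal, $Q$ vanishes on their sum. By \eqref{arf} this sum has dimension at most $3$. Now $\nu^4=0$ on $V$, and a Jordan block of size $1,2,3,4$ contributes $1,1,1,2$ respectively to this dimension. So the blocks have sizes $3,3,2$.

Consider the bilinear form $\langle v,\nu v'\rangle$ on $\ker\nu^2$. It is alternating, since $\langle v,\nu v\rangle=Q(\nu v)=0$ by \eqref{arf}. Its radical consists of the $v'$ with $\nu v'\in\nu^2V$. So its rank is the number of blocks of size exactly $2$, namely $1$. An alternating form has even rank, so this case is impossible too.

\subsection{Genus three over $\F_3$}
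Let $g=3$. Inequality \eqref{budget} reads $h\ge4A_1+4\sqrt3$, so $A_2\ge h\ge4A_1+7$. By \eqref{id},
$$P(u)=u^3-(4-A_1)u^2+(A_2-4A_1-6)u-(4A_2-h-24).$$
Recall that $A_1\le1$. If $4A_2-h-24>0$, the signs alternate, so the roots are positive and their product is at most $(4/3)^3<3$. In all cases $4A_2-h\le26$. Hence $A_1=0$ and $7\le h\le A_2\le8$. A hyperelliptic class would give $A_2\ge h+3$. So $\CC$ is a plane quartic $f=0$ without rational points, and each class of degree $2$ contains exactly one effective divisor, which is a place.

A place $R$ of degree $2$ lies on a unique rational line, and this line cuts out $R+R'$ for a place $R'$ of degree $2$. Call the line a \emph{bitangent} if $R'=R$, and \emph{split} otherwise. If there are $b$ bitangents and $b'$ split lines, then $h=b+2b'$.

The form $f$ has a well defined value $\pm1$ at each of the $13$ rational points of the plane. On a line, exactly three binary quartics take given values at the four rational points, since they differ by multiples of $x^3y-xy^3$. At $(1,0),(0,1),(1,1),(1,-1)$, the irreducible quadratics
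$$x^2+y^2,\qquad x^2+xy-y^2,\qquad x^2-xy-y^2$$
have signs $(+,+,-,-)$, $(+,-,+,-)$ and $(+,-,-,+)$. Taking squares and products, we find two rules.
\begin{itemize}
\item A line is a bitangent if and only if $f$ has constant sign on it.
\item A split line carries two signs of each kind, and these signs determine the restriction of $f$ to the line.
\end{itemize}

Since $\deg f<6$, the sum of the values of $f$ on $\F_3^3$ is $0$. So each sign occurs at a number of points congruent to $2$ modulo $3$. Any two rational lines meet at a rational point, so all bitangents have the same sign. They therefore avoid two given points of the opposite sign, and $b\le13-7<h$. Hence there is a place $R$ of degree $2$ with $2R\not\sim K$. The class of $2R$ contains four effective divisors. Every place of degree $2$ occurs in one of them, because the degree $2$ is full. One of the four is $2R$, so $h\le7$. Thus $h=7$. Doubling is then a bijection from the classes of degree $2$ to those of degree $4$, so
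$$b=1,\qquad b'=3 .$$

After changing the sign of $f$ if needed, the set $T$ of points where $f=1$ has $2$ or $5$ elements. Two points would give six bitangents, so $\#T=5$. Let $m_i$ be the number of lines meeting $T$ in exactly $i$ points. From $\sum m_i=13$, $\sum im_i=20$ and $\sum\binom i2m_i=10$ we get $m_0+m_3+3m_4=3$. Also $m_0+m_4=b=1$. So either $m_4=1$ or $m_3=2$, and in suitable coordinates we are in one of the following cases.
\begin{enumerate}
\item[(a)] $T$ consists of the line $z=0$ and the point $(0:0:1)$. The lines meeting $T$ in two points are the four lines through $(0:0:1)$. Put $f_0=(x^2+y^2)^2+z^4$.
\item[(b)] $T=\{(0:0:1),(\pm1:0:1),(0:\pm1:1)\}$. The lines meeting $T$ in two points are the four lines $z=\pm x\pm y$, no three of which are concurrent. Put $f_0=z^4+z^2(x^2+y^2)-(x^2+y^2)^2$.
\end{enumerate}
In both cases $f_0$ has the same values as $f$. On each of the four lines, $f_0$ restricts in suitable coordinates to
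$$X^4+Y^4=(X^2+XY-Y^2)(X^2-XY-Y^2).$$
The quartic forms vanishing at all rational points are spanned by $x^3y-xy^3$ and its two analogues. So there is a vector $v\in\F_3^3$ with
$$f-f_0=\det\bigl(v,\,(x,y,z),\,(x^3,y^3,z^3)\bigr).$$
This determinant vanishes identically on a rational line if and only if $v$ satisfies the equation of the line. By the second rule, the split lines of $f$ are exactly those of the four lines whose equation $v$ satisfies. In both cases, three of the four equations imply the fourth. So $b'\ne3$. This contradiction completes the proof of Proposition \ref{F3}. \qed

\subsection{Degrees $g-4$ and $g-3$ over $\F_2$}
For $q=2$, Lemma \ref{key}(ii) reads $\sum_jw_j\le3+2\sqrt2$.

\begin{proposition}\label{k4}
If $q=2$ and $g\ge5$, the degree $g-4$ is not full.
\end{proposition}

\begin{proof}
Suppose it is full. Then $\alpha_3\ge1$, $w_3\ge4\sqrt2$ and $\sum_{j\ne3}w_j\le3-2\sqrt2$. A rational place would give $\alpha_2\ge\alpha_3$ and $w_2\ge4$. So $A_1=0$, and hence $g\ge6$. We have
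$$\sum_{j\ge1}2^{j/2}\alpha_{3+j}=2^{-5/2}\sum_{j\ge4}w_j<0.031,$$
and Lemma \ref{key}(v) with \eqref{S2} gives
$$\sum_{j\ge1}2^j\alpha_{3+j}\le\frac{S-9}8\le\frac{3g-6}8 .$$
The logarithmic derivative of \eqref{zeta} gives $nA_n=\sum_{j\ge1}N_jA_{n-j}$. Take $n=g-4$ and use $N_j\le2^j+(2g+1)2^{j/2}$. Then
$$g-4\le\sum_{j\ge1}N_j\alpha_{3+j}\le\frac{3g-6}8+0.031\,(2g+1),$$
which is false for $g\ge6$.
\end{proof}

\begin{proposition}\label{k3}
If $q=2$ and $g\ge4$, the degree $g-3$ is not full.
\end{proposition}

\begin{proof}
Suppose it is full. Then $\alpha_2\ge1$ and $w_2\ge4$, so $g$ is odd by Lemma \ref{key}(iv). Moreover
\begin{equation}\label{rest}
(w_2-4)+\sum_{j\ne2}w_j\le2\sqrt2-1<1.83 .
\end{equation}
By Lemma \ref{bonf}, $B_1\ge1$ would give $\alpha_1\ge1$, and $B_2\ge2$ would give $\alpha_0+\alpha_4\ge2$. Both contradict \eqref{rest}, so $B_1=0$ and $B_2\le1$. If $g=5$, then $h\le A_2\le1$ and $w_4=8$, again against \eqref{rest}. So $g\ge7$. Formulas \eqref{sums} become
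\begin{equation}\label{sums2}
\begin{gathered}
\textstyle\sum x_i=3,\qquad\sum x_i^2=4g+5-N_2,\qquad\sum x_i^3=27-N_3,\\
\textstyle\sum x_i^4=24g+57-9N_2-4B_4 .
\end{gathered}
\end{equation}

\emph{Step 1: there are many places of degree $4$.} If $x=2\sqrt2\cos\theta$, then $4\cos2\theta=x^2-4$. By Lemma \ref{key}(i) and \eqref{rest}, every root of $P$ satisfies $|x^2-4-W(x)|<1.83$. The expression $x^2-4-W(x)$ is at least $9/4-2/11$ for $x\le-5/2$. It is at most $-7/4-2/9$ for $|x|\le3/2$, and at most $1.65^2-4-2/3$ for $3/2\le x\le1.65$. So all roots lie in
$$(-5/2,-3/2)\cup(1.65,2\sqrt2\,].$$
The two factors of
$$(x^2+4x+3.75)(-x^2+4.5x-4.7)=-x^4+0.5x^3+9.55x^2-1.925x-17.625$$
are negative on the first interval and positive on the second. Summing over the roots with \eqref{sums2}, we get
$$4B_4\ge3.425\,g+1.525+0.55N_2+0.5N_3 .$$
Thus $B_4\ge9$ if $g=9$, and $B_4\ge10$ if $g\ge11$.

\emph{Step 2: we have $w_6>1$.} The $A_4=B_4+B_2$ effective divisors of degree $4$ have pairwise disjoint supports. Apply Lemma \ref{bonf} with $d=4$ and $j=2$, and use $\alpha_{-2}=4\alpha_2+3$. For $4\le m\le A_4$ this gives
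$$\binom m2\alpha_6\ge(m-4)\alpha_2-3\ge m-7 .$$
If $A_4\ge10$, then $\alpha_6\ge1/15$ and $w_6=16\alpha_6>1$. This covers $g\ge11$. If $g=9$, taking $m=9$ gives $A_2=h\alpha_6>0$, so $B_2=1$ and again $A_4\ge10$. If $g=7$ and $A_4\le9$, then $h\le9$ and $w_6=16/h>1$.

\emph{Step 3: conclusion.} By Lemma \ref{key}(i), \eqref{rest} and Step 2, every root satisfies
$$W(x)-4\cos2\theta-\cos6\theta-0.83<0 .$$
With $y=x^2-4$ we have $4\cos2\theta+\cos6\theta=y/4+y^3/16$. For $x=2+\delta$, the left side is therefore
$$0.17+\delta^2\Bigl(\frac1{1-\delta}-\frac14\Bigr)-4\delta^3\Bigl(1+\frac\delta4\Bigr)^3 .$$
This is positive for $-0.35\le\delta\le0$. For $0\le\delta\le0.4$ it is at least $0.17-\delta^2(4.324\,\delta-0.75)>0$. So the positive roots exceed $2.4$, and
$$(x^2+4x+3.75)(x-2.4)=x^3+1.6x^2-5.85x-9$$
is positive at every root. By \eqref{sums2}, its sum over the roots is at most $17.45-2.6\,g$. This is negative for $g\ge7$, a contradiction.
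\end{proof}

\section{Density of dimension zero divisors}\label{density}

\subsection{General result}

\begin{theorem}\label{dens}
There are absolute constants $c_1,c_2>0$ with the following properties, for every prime power $q$ and every $k\ge1$.
\begin{enumerate}
\item[\rm(i)] Every function field over $\F_q$ of genus $g\ge k$ satisfies
$$h_{g-k,0}\ge h-A_{g-k}\ge h\Bigl(1-c_1\,\frac{1+\log_qk}{q^k}\Bigr).$$
\item[\rm(ii)] Some function field over $\F_q$ of genus $g=k$ satisfies
$$h_{g-k,0}\le h\Bigl(1-c_2\,\frac{1+\log_qk}{q^k}\Bigr).$$
\end{enumerate}
\end{theorem}

We deduce it from two explicit estimates, one suited to small $k$ and one to large $k$. Put
$$\rho_k=(q-1)q^{k-1}\frac{A_{g-k}}h,\qquad\gamma_q=\frac{4\sqrt q}{(\sqrt q+1)^2}<1,\qquad J=\lceil2\log_q(2g)\rceil .$$

\begin{proposition}\label{est}
For $1\le k\le g$ we have
$$|\rho_k-1|\le q^{(k-1)/2}\bigl(1+2(q+1)S\bigr)\gamma_q^{\,g}\qquad\text{and}\qquad\rho_k\le e^4J .$$
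\end{proposition}

\begin{proof}
Let $t=q^{-1/2}e^{i\theta}$ and $t'=q^{-1}e^{i\theta}$, and let $u,u'$ be the corresponding values in \eqref{id}. At $t'$, the left side of \eqref{id} has modulus at most $S$, by Lemma \ref{key}(v). As $|u'|\le q+1$, we get $|P(u')|\le h(1+2(q+1)S)$.

For $|z|=1$ and $0<r<1$ we have
$$|1-rz|^2=(1-r)^2+r|1-z|^2\ge\Bigl(\frac{1+r}2\Bigr)^2|1-z|^2 .$$
Apply this with $r=q^{-1/2}$ to the $2g$ linear factors of $L$. Since $|P(u)|=q^{g/2}|L(t)|$ and $|P(u')|=q^g|L(t')|$, we obtain
$$|P(u)|/h\le\gamma_q^{\,g}\,|P(u')|/h\le\mu,\qquad\mu=\bigl(1+2(q+1)S\bigr)\gamma_q^{\,g}.$$
Now $W(u)=(q-1)^{-1}\sum_{j\in\Z}q^{-|j|/2}e^{ij\theta}$ is positive, with mean $1/(q-1)$. Comparing Fourier coefficients in \eqref{id} gives
$$\Bigl|q^{j/2}\alpha_j-\frac{q^{-j/2}}{q-1}\Bigr|\le\frac\mu{q-1}.$$
For $j=k-1$ this is the first estimate.

Let $n_j=q^{-j}N_j$, and write $a^+=\max(a,0)$. The series $Z(z/q)$ is dominated coefficientwise by $(1-z)^{-1}\exp\sum_j(n_j-1)^+z^j/j$. Hence $q^{-n}A_n\le\exp\sum_j(n_j-1)^+/j$ for every $n$. On the other hand,
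\begin{equation}\label{res}
\exp\sum_{j\ge1}\frac{n_j-1}j=\lim_{z\to1}(1-z)Z(z/q)=\frac{hq^{1-g}}{q-1}.
\end{equation}
Dividing, we get
$$\log\rho_k\le\sum_{j\ge1}\frac{(1-n_j)^+}j\le\sum_{j\le J}\frac1j+\sum_{j>J}2gq^{-j/2}\le\log J+4 .\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{dens}]
All implied constants below are absolute.

(i) Since $A_{g-k}/h\le2q^{-k}\rho_k$, it suffices to prove $\rho_k=O(1+\log_qk)$. If $k>g/24$, then $J\le13+2\log_qk$, and the second estimate applies.

Let $k\le g/24$. We have $\gamma_q=\cosh^{-2}(\frac14\log q)$. By convexity of $\log\cosh$, the quantity $-\log_q\gamma_q$ increases with $q$, and it equals $0.043\ldots$ for $q=2$. So $\gamma_q\le q^{-1/24}$. Also $(q+1)S\le g(q+1)/(\sqrt q-1)^2\le17.5\,g$. The first estimate gives $\rho_k\le1+36\,g\,2^{-g/48}=O(1)$.

(ii) For $g=k$ we have $h_{0,0}=h-1$. So we need a field of genus $k$ with $h=O(q^k/(1+\log_qk))$. We use the classical device of making the small primes inert in a quadratic extension. Let $m=\max(0,\lfloor\log_q(k/4)\rfloor)$, and let $M\in\F_q[x]$ be the product of the monic irreducible polynomials of degree at most $m$. Then $\deg M\le k/2$.

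For $q$ even, take $y^2+y=f(x)$, where $\deg f=2k+1$ and $f$ has absolute trace $1$ modulo each irreducible factor of $M$. For $q$ odd, take $y^2=f(x)$ with $f=f_0+Mr$. Here $f_0$ is reduced modulo $M$ and is a non-square modulo each irreducible factor of $M$, and $r$ is monic of degree $n=2k+1-\deg M$. The square of a given irreducible polynomial of degree $d\le k$ divides $f$ for a proportion at most $\max(q^{-2d},q^{-n})$ of the $r$. The sum of these proportions is at most $\sum_{d\ge1}q^{-d}+\frac32q^{k-n}<1$, so $f$ can be chosen squarefree.

In both cases the genus is $k$, the place at infinity ramifies, and the factors of $M$ are inert. So for $j\le m$, an affine point over $\F_{q^j}$ can exist only if $j$ is even and $x\in\F_{q^{j/2}}$. This gives $n_j\le3q^{-j/2}$ for $j\le m$. For $m<j\le J$ we use $n_j\le3$, and for $j>J$ the Weil bound. Hence
$$\sum_{j\ge1}\frac{n_j-1}j\le-\log(m+1)+2\log\frac{J+1}{m+1}+O(1).$$
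Finally $m+1\ge(1+\log_qk)/4$ and $J+1\le4(1+\log_qk)$, so \eqref{res} gives the required bound on $h$.
\end{proof}

The next corollary restricts the exceptions for the pair $(2,2)$.

\begin{corollary}\label{k2}
Let $q=2$. If $g\ge300$, or if $g\ge15$ is odd, then $\FF$ has a dimension zero divisor of degree $g-2$. Equivalently, it has an effective non-special divisor of degree $g$.
\end{corollary}

\begin{proof}
The two statements are exchanged by $D\mapsto K-D$. Suppose that $g-2$ is full, so that $\rho_2\ge2$. Proposition \ref{est} and \eqref{S2} give $\rho_2-1\le\sqrt2\,(18g+19)(12\sqrt2-16)^g$, which is less than $1$ for $g\ge300$. If $g\ge15$ is odd, then $w_1\ge2\sqrt2$ and Lemma \ref{key}(iv) force $w_3=0$. So $N_{g-4}=0$, and the Weil bound gives $2^{(g-4)/2}<2g$, which is false.
\end{proof}

\subsection{Comparison with earlier results}
Consider the probability that a random class of degree $g-k$ is effective. The bound of \cite{brr} for this probability is independent of $g$, and has order $q^{-(k+1)/2}$. Cascudo, Cramer and Xing \cite{ccx} give the bound $g\,q^{1-k}/(\sqrt q-1)^2$, which has the right power of $q$ but grows with the genus. Theorem \ref{dens} shows that the best bound independent of $g$ has order $q^{-k}(1+\log_qk)$. For $k=g$ the theorem reduces to an estimate for the class number, a subject already treated by explicit formulae, for instance in \cite{lezy}. Its point is the uniformity in $g\ge k$. Finally, for fixed $q$ and $k$, Proposition \ref{est} bounds the probability by $q^{1-k}/(q-1)$ plus a term exponentially small in $g$. This holds for every function field, with no assumption of asymptotic exactness.

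\end{document}
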